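# Comparison of Orlicz–Lorentz Spaces without Growth Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give necessary and sufficient conditions for two Orlicz–Lorentz spaces $L_{F_1,G_1}$ and $L_{F_2,G_2}$ to be equivalent, and for one to contain the other, with no restriction on the four $\varphi$-functions. This removes both hypotheses from the comparison theorem of Montgomery-Smith. When one of $G_1$, $G_2$ is dilatory we also characterize the one-sided norm inequality, and when $G_1$ is convex we find its best constant up to an absolute factor. As a corollary, we answer Montgomery-Smith's question: his criterion fails without the dilatory hypothesis.

## 1. Introduction

There are two classical ways to generalize the integral $\int|f|^p$ that defines $L_p$. Orlicz replaced the power by a function $G$. Lorentz replaced $|f|$ by its non-increasing rearrangement $f^*$ and inserted a weight $w$. Doing both gives the Orlicz–Lorentz functional
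$$\inf\Big\{c:\int_0^\infty G(f^*(x)/c)\,w(x)\,dx\le1\Big\}.$$

Quite different pairs $(w,G)$ can give equivalent functionals. Montgomery-Smith [Mo] determined when this happens under two growth hypotheses on the functions $G$: the dilatory condition and the $\Delta_2$-condition. He showed that his criterion fails without the second, and left open whether it needs the first.

We solve the equivalence problem with neither hypothesis. In the dilatory case, we collect the multiples of characteristic functions on which a comparison fails, and ask whether their supremum belongs to the target space. In the non-dilatory case, equivalence turns out to be rigid: the two functions $G$ must be equivalent up to a scalar, and the integrated weights must agree to an accuracy that we determine.

## 2. Definitions

We use the terminology of [Mo]. The measure space is $(0,\infty)$ with Lebesgue measure.

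*Definition:* A *$\varphi$-function* is an increasing homeomorphism $G$ of $[0,\infty)$. It is *dilatory* if there are $c_1,c_2>1$ with $G(c_1t)\ge c_2G(t)$ for all $t$. It satisfies the *$\Delta_2$-condition* if $G(2t)/G(t)$ is bounded. We put $\tilde G(t)=1/G(1/t)$, and write $F\asymp G$ if $F(t/c)\le G(t)\le F(ct)$ for some $c$ and all $t$.

Convex $\varphi$-functions are dilatory, and being dilatory is preserved by $\asymp$.

*Definition:* For $\varphi$-functions $W$ and $G$, the space $\Lambda(W,G)$ consists of those $f$ for which
$$\inf\Big\{c>0:\int_0^\infty G(f^*/c)\,dW\le1\Big\}$$
is finite. When $W=\tilde G\circ\tilde F^{-1}$, we denote the space by $L_{F,G}$ and the functional by $\|f\|_{F,G}$. Two spaces are *equivalent* if each functional is at most a constant times the other.

A change of variable shows that this is the space $L_{F,G}$ of [Mo]. Every $W$ arises from some $F$. Throughout, $F_1,F_2,G_1,G_2$ are $\varphi$-functions, and
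$$W_i=\tilde G_i\circ\tilde F_i^{-1},\qquad \rho_i(f)=\int_0^\infty G_i(f^*)\,dW_i .$$
By monotone convergence, $\|f\|_{F_i,G_i}\le1$ if and only if $\rho_i(f)\le1$. By dominated convergence, $f\in L_{F_i,G_i}$ if and only if $\rho_i(f/c)<\infty$ for some $c$, and then $\rho_i(f/c)\to0$ as $c\to\infty$.

*Definition:* Put $r_{x,y}=y\chi_{(0,x]}$. The *envelope* of a set $B\subseteq(0,\infty)^2$ is the non-increasing, possibly infinite, function
$$h_B=\sup\{r_{x,y}:(x,y)\in B\},\qquad h_\emptyset=0 .$$
A *step function* is the envelope of a finite set.

## 3. Survey of Earlier Comparison Results

Lorentz [Lo] and Raynaud [R] studied when a Lorentz space is an Orlicz space. Their results were extended in [Mo], which is the closest predecessor of this paper.

*Definition:* A $\varphi$-function $H$ is *almost linear* if there are $a,b>1$ and $N\ge1$ such that, for each integer $m\ge1$, fewer than $b^m$ integers $n$ violate
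$$a^{m-N}H(a^n)\le H(a^{n+m})\le a^{m+N}H(a^n).$$
It is *almost convex* if this holds for the left inequality alone.

**Theorem 3.1** ([Mo, Theorems 4.2 and 4.3]). *Suppose that one of $G_1,G_2$ is dilatory and one of them satisfies the $\Delta_2$-condition.*

i) *An inequality $\|f\|_{F,G_1}\le C\|f\|_{F,G_2}$ holds if and only if $G_1\circ G_2^{-1}$ is almost convex.*

ii) *$L_{F_1,G_1}$ and $L_{F_2,G_2}$ are equivalent if and only if $F_1\asymp F_2$ and $G_1\circ G_2^{-1}$ is almost linear.*

The other explicit embedding criteria known to us concern subfamilies. Sawyer [Sa] and Stepanov [St] treat the case where $G_1$ and $G_2$ are powers. Kamińska [Ka] and Bernal-González, Rodríguez-Vidanes, Seoane-Sepúlveda and Tag [BRST] keep either the weight or the Orlicz function fixed. Musil, Pick and Takáč characterize embeddings between Orlicz spaces and spaces $L_{p,q}$ in [MPT2], and give a sufficient condition for an Orlicz space to embed in a weighted Lorentz space in [MPT1].

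There is also a general theory of operators on monotone functions. Gol'dman [G] estimates their norms by discretization. Heinig and Lai [H–L] characterize modular inequalities, which compare the integrals at every level and so ask for more than a norm inequality.

Our first criterion is modelled on Ishii's theorem for Musielak–Orlicz spaces [I], where inclusion amounts to a pointwise inequality with an integrable error. Lemma 5.2.1(i) has the same shape as the Young-type inequality [MPT1, Proposition 2.1]. Lacunary step functions are already the test functions in [Mo]. None of these results is used in our proofs.

## 4. Comparison of Arbitrary Orlicz–Lorentz Spaces

Since $\rho_i(r_{x,y})=W_i(x)G_i(y)$, the following set records the functions $r_{x,y}$ on which a comparison fails:
$$B(c,\theta)=\{(x,y):\ W_2(x)G_2(y)\le\theta,\ \ W_1(x)G_1(y/c)>c\,W_2(x)G_2(y)\}.$$

**Theorem 4.1.** *Let $F_1,F_2,G_1,G_2$ be any $\varphi$-functions.*

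i) *$L_{F_2,G_2}\subseteq L_{F_1,G_1}$ if and only if $h_{B(c,\theta)}\in L_{F_1,G_1}$ for some $c,\theta>0$.*

ii) *Suppose one of $G_1,G_2$ is dilatory. Then $\|f\|_{F_1,G_1}\le C\|f\|_{F_2,G_2}$ for some $C$ and all $f$ if and only if $h_{B(c,1)}\in L_{F_1,G_1}$ for some $c$.*

iii) *Suppose $G_1$ is convex. Put*
$$B'(c)=\{(x,y):W_2(x)G_2(y)\le1,\ W_1(x)G_1(y/c)>W_2(x)G_2(y)\}$$
*and $c_*=\inf\{c:\|h_{B'(c)}\|_{F_1,G_1}\le c\}$. Then the best constant in (ii) satisfies $c_*/4\le C\le13c_*$.*

To compare this with Theorem 3.1, let $F_1=F_2=F$ and $s=F^{-1}(1/x)$. Then $(x,y)\in B(c,1)$ means that $y\le s$ and $G_1(y/c)/G_1(s)>c\,G_2(y)/G_2(s)$. Almost convexity counts failures of this kind, whereas we measure their envelope.

Without the dilatory condition, dividing $f$ by a constant may reduce its integral only slightly. The next definition says that this reduction covers the difference between two weights.

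*Definition:* Let $V,W,G$ be $\varphi$-functions, and put $M(x)=\max_{t\le x}|V(t)-W(t)|$. We say that $V$ is *$G$-close to* $W$ if there is $c>1$ such that, with
$$\Psi(y)=G(y/c),\qquad \Gamma(y)=G(y)-G(y/c),$$
the following two conditions hold.

**(C1)** $M(x)\Psi(y)\le c\,W(x)\Gamma(y)$ whenever $W(x)G(y)\le1$.

**(C2)** For all $0<q<p$ we have $\int_0^\infty\Psi(h_D)\,dM\le c\,\Gamma(p)/G(p)$. Here $D=D(p,q)$ is the set of $(x,y)$ with
$$y\le q,\qquad 0<s(x)G(y)\le\eta/2,\qquad M(x)\Psi(y)>c\,s(x)\big(\Gamma(y)+\lambda G(y)\big),$$
where
$$s(x)=W(x)-\frac1{G(p)},\qquad \eta=1-\frac{G(q)}{G(p)},\qquad \lambda=\frac{\Gamma(p)+\Gamma(q)}{G(p)-G(q)} .$$

Our main result covers every pair of Orlicz–Lorentz spaces.

**Theorem 4.2.** *Let $F_1,F_2,G_1,G_2$ be any $\varphi$-functions.*

*If $G_1$ and $G_2$ are both dilatory, then $L_{F_1,G_1}$ and $L_{F_2,G_2}$ are equivalent if and only if $h_{B(c,1)}\in L_{F_1,G_1}$ for some $c$, and the same holds with the indices exchanged.*

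*Otherwise, the following are equivalent.*

i) *$L_{F_1,G_1}$ and $L_{F_2,G_2}$ are equivalent.*

ii) *There is $c$ such that $\rho_i(f/c)\le\rho_j(f)$ whenever $\rho_j(f)\le1$ and $\{i,j\}=\{1,2\}$.*

iii) *There is $\alpha>0$ such that $\alpha G_1\asymp G_2$, and each of $W_1/\alpha$ and $W_2$ is $G_2$-close to the other.*

Condition (C2) is a correction at the boundary of the region in (C1). Section 6 shows that it cannot be omitted, but in two useful situations it need not be checked.

**Corollary 4.3.** *Suppose $\liminf_{t\to0}G_2(ct)/G_2(t)=1$ for every $c>1$. Then $L_{F_1,G_1}$ and $L_{F_2,G_2}$ are equivalent if and only if $W_1=\alpha W_2$ and $\alpha G_1\asymp G_2$ for some $\alpha>0$.*

**Proposition 4.4.** *Suppose that for some $c>1$ the inequality in (C1) holds whenever $W(x)G(y)\le8$, and likewise with $V$ and $W$ exchanged. Then $\Lambda(V,G)$ and $\Lambda(W,G)$ are equivalent.*

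## 5. Proofs of the Results of Section 4

From now on, $f$ is non-negative and non-increasing, and $d_f(y)=|\{f>y\}|$. Let $H$ be a $\varphi$-function, and let $U$ be continuous and non-decreasing with $U(0)=0$. Fubini's theorem gives
$$\int H(f)\,dU=\int U(d_f)\,dH .$$
We use two consequences.

- If $U_1\le U_2$ on $[0,x_0]$, then $\int_0^{x_0}H(f)\,dU_1\le\int_0^{x_0}H(f)\,dU_2$. This is Hardy's lemma.
- $\int H(h_B)\,dU$ is the area of the union of the rectangles $(0,U(x))\times(0,H(y))$ with $(x,y)\in B$. Since they are open, this area is the supremum of the areas of finite subunions.

We also use $\int H(\sup_kf_k)\,dU\le\sum_k\int H(f_k)\,dU$ without comment.

### 5.1. Three Covering Lemmas

**Lemma 5.1.1.** *From a finite family of rectangles $(0,u)\times(0,v)$ one can select members with $u_1<\dots<u_n$ and $v_{j+1}\le v_j/2$, such that the union of the whole family has area at most $2\sum u_jv_j$.*

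*Proof:* Select the tallest of the widest rectangles, say $(0,u)\times(0,v)$. Remove all rectangles of height less than $2v$; they lie in $(0,u)\times(0,2v)$. Repeat with those remaining, and number the selections in reverse order. ∎

In the next lemma, no covering rectangle leaves the unit ball. This is why we need no growth condition on $G$.

**Lemma 5.1.2.** *Let $W,G$ be $\varphi$-functions, and suppose $A=\int G(f)\,dW<1$. Then there are countably many points $(x_k,y_k)$ with*
$$f\le\sup_k r_{x_k,y_k},\qquad W(x_k)G(y_k)\le1,\qquad \sum_kW(x_k)G(y_k)\le12A.$$

*Proof:* Replacing $f$ by $G\circ f\circ W^{-1}$, we may take $W$ and $G$ to be the identity. Fix $u_0=2^m$. Define $u_{j+1}=1/f(u_j)$ for $j=0,1,2$, stopping if $f(u_j)=0$.

Suppose we do not stop. Then $\beta_j=u_j/u_{j+1}=u_jf(u_j)<1$, and
$$1>u_0f(u_0)+(u_1-u_0)f(u_1)+(u_2-u_1)f(u_2)=\beta_0+(1-\beta_0)\beta_1+(1-\beta_1)\beta_2 .$$
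Hence $(1-\beta_1)\beta_2<(1-\beta_0)(1-\beta_1)$, that is, $\beta_0+\beta_2<1$. So $u_0/u_3=\beta_0\beta_1\beta_2<1/4$.

Whether or not we stop, the points $(\min\{u_{j+1},2u_0\},f(u_j))$ therefore have an envelope that dominates $f$ on $[u_0,2u_0]$. There are at most three of them, and the product of the coordinates of each is at most $\min\{1,2^{m+1}f(2^m)\}$. Finally, $\sum_{m\in\mathbb Z}2^{m+1}f(2^m)\le4A$. ∎

**Lemma 5.1.3.** *Let $f$ be a step function, $G$ a $\varphi$-function, and $\Gamma$ any non-negative function with $\Gamma(0)=0$. There are points $(s_k,y_k)$, each $y_k$ a positive value of $f$, such that*
$$f\le\sup_k r_{s_k,y_k},\qquad \sum s_kG(y_k)\le8\int G(f)\,dx,\qquad\sum s_k\Gamma(y_k)\le4\int\Gamma(f)\,dx .$$

*Proof:* For $k\in\mathbb Z$, let $s_k=2^{k+1}$, and let $y_k$ minimize $\Gamma$ among the values of $f$ on $(2^{k-1},2^k]$. Then $f\le y_k$ on $(2^k,2^{k+1}]$, and
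$$2^{k-1}\Gamma(y_k)\le\int_{2^{k-1}}^{2^k}\Gamma(f)\,dx,\qquad 2^{k-2}G(y_k)\le\int_{2^{k-2}}^{2^{k-1}}G(f)\,dx .$$
Sum over $k$, and omit the points with $y_k=0$. ∎

### 5.2. The Envelope Estimate

**Lemma 5.2.1.** *Let $W,G,H$ be $\varphi$-functions, let $U$ be as above, and let $K>0$. Put*
$$\rho(f)=\int G(f)\,dW,\qquad \nu(f)=\int H(f)\,dU,\qquad S=\sup\{\nu(f):\rho(f)\le1\},$$
$$B=\{(x,y):W(x)G(y)\le1,\ U(x)H(y)>K\,W(x)G(y)\}.$$

i) *If $\rho(f)\le1$, then $\nu(f)\le\nu(h_B)+12K\rho(f)$.*

ii) *If $K\ge4S$, then $\nu(h_B)\le4S$.*

*Proof:* For (i), first suppose $\rho(f)<1$, and apply Lemma 5.1.2. The points that lie in $B$ contribute at most $\nu(h_B)$ together. Each other point contributes at most $KW(x_k)G(y_k)$. If $\rho(f)=1$, apply this to $tf$ and let $t\uparrow1$.

For (ii), note that every $(x,y)\in B$ has $KW(x)G(y)<\nu(r_{x,y})\le S$, so $W(x)G(y)\le1/4$. Apply Lemma 5.1.1 to the rectangles $(0,U(x))\times(0,H(y))$ of a finite subset of $B$. For the selected points $(x_j,y_j)$, $1\le j\le n$, put
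$$a_k=\sum_{j\le k}W(x_j)G(y_j),\qquad \ell_k=\sum_{j\le k}U(x_j)H(y_j).$$

Suppose $a_k\le1$. Then $f=\max_{j\le k}r_{x_j,y_j}$ has $\rho(f)\le1$. The upper halves of the selected rectangles are disjoint, so
$$Ka_k\le\ell_k\le2\nu(f)\le2S .$$
Thus $a_k\le1/2$, and so $a_{k+1}\le1$ if $k<n$. By induction $\ell_n\le2S$. Hence every finite subunion has area at most $4S$. ∎

### 5.3. Rigidity for Non-Dilatory Functions

**Lemma 5.3.1.** *Suppose $G_1$ is not dilatory, and $L_{F_1,G_1}$ and $L_{F_2,G_2}$ are equivalent with constant $c>1$. Then statement (ii) of Theorem 4.2 holds with the same $c$. Moreover, $\alpha=\lim_{x\to0}W_1(x)/W_2(x)$ exists in $(0,\infty)$, and $\alpha G_1\asymp G_2$.*

*Proof:* The hypothesis says that $\rho_j(f)\le1$ implies $\rho_i(f/c)\le1$. As $G_1$ is not dilatory, there are $t_n>0$ with $G_1(ct_n)/G_1(t_n/c)\to1$. These cannot accumulate in $(0,\infty)$, so we may assume that $t_n\to0$ or $t_n\to\infty$.

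Fix an integer $m\ge1$, and put $\theta=1/(m+\frac12)$. Define $x_n$ by $W_1(x_n)G_1(t_n)=\theta$, and let $r_n=r_{x_n,t_n}$. Both $\rho_1(cr_n)$ and $\rho_1(r_n/c)$ tend to $\theta<1$. Thus $\rho_2(r_n)\le1$ eventually, and after passing to a subsequence, $\rho_2(r_n)$ tends to some $\tau$.

Either $t_n\to0$ or $x_n\to0$. So for each step function $f$ and each $a>0$ we have $\rho_i(f\wedge ar_n)\to0$, and therefore
$$\rho_i(f\vee ar_n)=\rho_i(f)+\rho_i(ar_n)+o(1).\tag{1}$$
Let $R=r_{n_1}\vee\dots\vee r_{n_k}$, choosing the indices successively and sufficiently large. Applying the hypothesis to $f\vee cR$ and to $f\vee R$, and using (1), we obtain for every $k\ge0$
$$\rho_1(f)+k\theta<1\ \Longrightarrow\ \rho_2(f/c)+k\tau\le1,$$
$$\rho_2(f)+k\tau<1\ \Longrightarrow\ \rho_1(f/c)+k\theta\le1 .$$
Take $f=0$, with $k=m$ in the first implication and $k=m+1$ in the second. This shows that $\tau$, like $\theta$, lies in $[1/(m+1),1/m]$.

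Now let $f$ be a step function with $\rho_j(f)<1$, and let $k$ be the largest integer with $\rho_j(f)+k/m<1$. The implications give $\rho_i(f/c)\le1-k/(m+1)$. Letting $m\to\infty$ yields $\rho_i(f/c)\le\rho_j(f)$. Monotone convergence extends this to every $f$ with $\rho_j(f)\le1$.

In particular, for each $y$ and all sufficiently small $x$,
$$W_1(x)G_1(y/c)\le W_2(x)G_2(y)\le W_1(x)G_1(cy).$$
So the upper and lower limits of $W_1/W_2$ at $0$ lie between $G_2(y)/G_1(cy)$ and $G_2(y)/G_1(y/c)$. Taking $y=t_n$ shows that they have a common value $\alpha$. Then $\alpha G_1(y/c)\le G_2(y)\le\alpha G_1(cy)$ for all $y$. ∎

### 5.4. Close Weights

In this subsection, $\rho_V(f)=\int G(f)\,dV$ and $\rho_W(f)=\int G(f)\,dW$. The substitution $u=W(x)$ lets us assume in both proofs that $W(x)=x$.

**Lemma 5.4.1.** *If $G$ is not dilatory, and $\Lambda(V,G)$ and $\Lambda(W,G)$ are equivalent, then $V$ is $G$-close to $W$.*

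*Proof:* Let $b>1$ be a constant of equivalence. Put $c=\max\{b^2,33\}$, $\Phi(y)=G(y/b)$ and $E=V-W$. Note that $\Phi\ge\Psi$.

If $\rho_W(f)\le1$, then Lemma 5.3.1, used twice, gives $\rho_W(f/c)\le\rho_V(f/b)\le\rho_W(f)$. The number $\rho_W(f/b)$ lies in the same interval, so
$$\Big|\int\Phi(f)\,dE\Big|\le\int\Gamma(f)\,dx\qquad\text{whenever }\rho_W(f)\le1.\tag{2}$$
Taking $f=r_{t,y}$ with $t\le x$, we get
$$M(x)\Phi(y)\le x\Gamma(y)\qquad\text{whenever }xG(y)\le1.\tag{3}$$
This proves (C1).

Fix $0<q<p$. Put $x_0=1/G(p)$ and $\gamma=\Gamma(p)/G(p)$, so that $\gamma\le\lambda\eta$. For (C2), it suffices to show that the rectangles $(0,M(x))\times(0,\Phi(y))$, $(x,y)\in D$, cover an area of at most $33\gamma$.

By (3), those with $M(x)=M(x_0)$ cover at most $\gamma$. For any other point, replace $x$ by the least $x'$ with $M(x')=M(x)$. The point stays in $D$, its rectangle is unchanged, and $|E(x')|=M(x')$. Divide these points into two classes by the sign of $E$. We show that any finite subset of one class covers at most $16\gamma$.

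Select $(x_j,y_j)$, $1\le j\le n$, by Lemma 5.1.1. Thus $x_0<x_1<\dots<x_n$ and $\Phi(y_{j+1})\le\Phi(y_j)/2$. Put
$$a_k=\sum_{j=1}^k(x_j-x_0)G(y_j),\qquad\ell_k=\sum_{j=1}^kM(x_j)\Phi(y_j).$$
Suppose $a_k\le\eta$. Then $\delta=a_k/(G(p)-G(q))\le x_0$, and we may define
$$f=r_{x_0-\delta,\,p}\vee r_{x_0,\,q}\vee\max_{1\le j\le k}r_{x_j,y_j}.$$
We have $\rho_W(f)\le1-\delta(G(p)-G(q))+a_k=1$. By the definition of $D$,
$$\int\Gamma(f)\,dx\le\gamma+\lambda a_k+\sum_{j=1}^k(x_j-x_0)\Gamma(y_j)\le\gamma+\ell_k/c .$$

Now $\int\Phi(f)\,dE$ is the sum, over the jump points $x$ of $f$, of $E(x)$ times the drop of $\Phi(f)$ at $x$. By (3), the points $x\le x_0$ contribute at most $\gamma$ in modulus. The drop at $x_j$ is at least $\Phi(y_j)/2$, and the numbers $E(x_j)$, $j\ge1$, have one sign. So (2) gives $\ell_k/2-\gamma\le\gamma+\ell_k/c$, whence $\ell_k\le8\gamma$.

The definition of $D$ also gives $c\lambda a_k\le\ell_k\le8\lambda\eta$, so $a_k\le\eta/2$. Each term of the sum defining $a_n$ is at most $\eta/2$, so $a_1\le\eta$, and $a_{k+1}\le\eta$ if $k<n$. By induction $\ell_n\le8\gamma$, and the area is at most $16\gamma$. ∎

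**Lemma 5.4.2.** *If $V$ is $G$-close to $W$, or if the inequality in (C1) holds whenever $W(x)G(y)\le8$, then there is $C$ such that $\rho_V(f/C)\le\rho_W(f)$ whenever $\rho_W(f)\le1$.*

*Proof:* By monotone convergence, we need only consider non-zero step functions. Put $A=\rho_W(f)\le1$ and $g=\int\Gamma(f)\,dx$. We claim that
$$\int\Psi(f)\,dM\le768\,c\,g.\tag{4}$$

*Case 1: $A\le1/8$.* The points of Lemma 5.1.3 satisfy $s_kG(y_k)\le1$. So (C1) gives
$$\int\Psi(f)\,dM\le\sum M(s_k)\Psi(y_k)\le4cg.$$
Under the second hypothesis of the lemma, this argument works for all $A\le1$, and no other case is needed.

*Case 2: $g\ge1/64$.* Apply Lemma 5.2.1(i) with $U=M$, $H=\Psi$ and $K=c$. The set $B$ is empty, by (C1) and $\Gamma\le G$. So the integral is at most $12c\le768cg$.

*Case 3: $A>1/8$ and $g<1/64$.* Call a positive value $y$ of $f$ *flat* if $\Gamma(y)\le32g\,G(y)$. The other values contribute at most $1/32$ to $A$, so flat values exist. Let $p$ be the least of them, and put $x_0=1/G(p)$.

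Since $\Psi(p)\ge G(p)/2$, condition (C1) gives $M(x)\le64cgx$ for $x\le x_0$. By Hardy's lemma,
$$\int_0^{x_0}\Psi(f)\,dM\le64cg.\tag{5}$$

Put $a=\int_{x_0}^\infty G(f)\,dx$. If $a=0$, then (4) follows, so assume $a>0$. With $I=\{x\le x_0:f(x)<p\}$, we have
$$\int_I\big(G(p)-G(f)\big)\,dx\ge1-\int_0^{x_0}G(f)\,dx\ge a .$$
Let $q$ minimize $\Gamma(q)/(G(p)-G(q))$ among the values of $f$ on $I$. These values are positive because $a>0$. Then
$$\frac{\Gamma(q)}{G(p)-G(q)}\,a\le\int_I\Gamma(f)\,dx\le g.\tag{6}$$

Let $\eta$, $\lambda$ and $D$ correspond to this pair $p,q$. Beyond $x_0$ we have $f\le q<p$, so no flat values occur there, and $32a\le1$. As $q$ is not flat, (6) gives $32a(1-\eta)\le\eta$. Adding $32a\eta\le\eta$, we find $a\le\eta/16$. Using (6) again,
$$\lambda a\le g+\frac{\Gamma(p)}{G(p)}\cdot\frac a\eta\le3g .$$

Apply Lemma 5.1.3 to $f(x_0+\cdot)$. Its points satisfy $y_k\le q$ and $s_kG(y_k)\le8a\le\eta/2$. So each $(x_0+s_k,y_k)$ either belongs to $D$ or fails the last inequality defining $D$. By (C2),
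$$\int_{x_0}^\infty\Psi(f)\,dM\le\int\Psi(h_D)\,dM+c\sum s_k\big(\Gamma(y_k)+\lambda G(y_k)\big)\le32cg+c(4g+8\lambda a)\le60cg .$$
With (5), this completes the proof of (4).

Finally, choose an integer $n\ge768c$. Apply (4) to $f,f/c,\dots,f/c^{n-1}$ and add. The right sides telescope, giving
$$n\int G(f/c^n)\,dM\le768c\,\big(\rho_W(f)-\rho_W(f/c^n)\big).$$
Since $V\le W+M$, Hardy's lemma yields
$$\rho_V(f/c^n)\le\rho_W(f/c^n)+\int G(f/c^n)\,dM\le\rho_W(f).\qquad∎$$

### 5.5. Completion of the Proofs

*Proof of Theorem 4.1:* Let $S(c,\theta)=\sup\{\rho_1(f/c):\rho_2(f)\le\theta\}$. Both $S(c,\theta)$ and $B(c,\theta)$ decrease as $c$ increases. Apply Lemma 5.2.1 with
$$W=W_2/\theta,\quad G=G_2,\quad U=W_1,\quad H=G_1(\cdot/c),\quad K=c\theta,$$
and $c$ sufficiently large. For each fixed $\theta$, we obtain
$$h_{B(c,\theta)}\in L_{F_1,G_1}\text{ for some }c\iff S(c,\theta)<\infty\text{ for some }c.\tag{7}$$

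If $S(c,\theta)<\infty$, then the inclusion holds, since each $f\in L_{F_2,G_2}$ has a positive multiple with $\rho_2\le\theta$. Conversely, the inclusion implies
$$S(n,2^{-n})\le1\quad\text{for some }n\ge1.\tag{8}$$
For otherwise, choose $f_n$ with $\rho_2(f_n)\le2^{-n}$ and $\rho_1(f_n/n)>1$. Then $f=\sup f_n$ has $\rho_2(f)\le1$ and $\|f\|_{F_1,G_1}=\infty$. With (7), this proves (i).

The norm inequality says that $S(C,1)\le1$, so by (7) the condition in (ii) is necessary. Conversely, suppose $S(c,1)<\infty$. If $G_1$ is dilatory, then $S(C,1)\to0$ as $C\to\infty$. If $G_2$ is dilatory, take $n$ as in (8), and $b$ with $G_2(t/b)\le2^{-n}G_2(t)$ for all $t$. Then $S(nb,1)\le1$. This proves (ii).

For (iii), use Lemma 5.2.1 with $\theta=K=1$. If $\|h_{B'(c)}\|_{F_1,G_1}\le c$, then $S(c,1)\le13$, and convexity gives $S(13c,1)\le1$. If $S(C,1)\le1$, then convexity gives $S(4C,1)\le1/4$, and so $\|h_{B'(4C)}\|_{F_1,G_1}\le4C$. ∎

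*Proof of Theorem 4.2:* The dilatory case is Theorem 4.1(ii), applied twice. In the other case, (ii)⇒(i) is immediate, and (i)⇒(ii) is Lemma 5.3.1, with the indices exchanged if necessary.

By the same lemma, each of (i) and (iii) provides an $\alpha$ with $\alpha G_1\asymp G_2$. Then $G_2$ is not dilatory, and $L_{F_1,G_1}=\Lambda(W_1/\alpha,\alpha G_1)$ is equivalent to $\Lambda(W_1/\alpha,G_2)$. Now (i)⇔(iii) follows from Lemmas 5.4.1 and 5.4.2, each used in both directions. ∎

*Proof of Corollary 4.3:* The hypothesis says that $\liminf_{y\to0}\Gamma(y)/\Psi(y)=0$ for $G=G_2$ and every $c$. So $G_2$ is not dilatory, and (C1) forces $M=0$. Conversely, $M=0$ satisfies (C1) and (C2). Apply Theorem 4.2. ∎

*Proof of Proposition 4.4:* Apply Lemma 5.4.2 in both directions. ∎

## 6. Is the Dilatory Hypothesis Needed?

The question raised after Theorem 4.3 of [Mo] has the answer yes. Following [Mo], let $\operatorname{lm}t=1+\log t$ for $t\ge1$, and $\operatorname{lm}t=1/(1-\log t)$ for $0<t<1$.

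**Theorem 6.1.** *Let $F_1(t)=F_2(t)=t$, $G_1(t)=\operatorname{lm}(2t)$ and $G_2(t)=\operatorname{lm}t$. Then $G_1$ and $G_2$ satisfy the $\Delta_2$-condition and $G_1\circ G_2^{-1}$ is almost linear, but $L_{F_1,G_1}$ and $L_{F_2,G_2}$ are not equivalent.*

*Proof:* The first two assertions follow from $1\le\operatorname{lm}(2t)/\operatorname{lm}t\le2$. The functions $W_1(x)=\operatorname{lm}(x/2)$ and $W_2(x)=\operatorname{lm}x$ are not proportional, so Corollary 4.3 gives the last. ∎

Here $B(c,1)$ is empty for large $c$, in both directions. So the hypothesis of Theorem 4.1(ii) cannot be deleted either.

Non-proportional weights can still give equivalent spaces when $G$ is not dilatory. Take $G(t)=\log(1+t)$. For each $c$, the ratio $\Gamma/\Psi$ is comparable to $1/(1+G)$, and it increases with $c$. By Lemma 5.4.1 and Proposition 4.4, $\Lambda(V,G)$ and $\Lambda(W,G)$ are equivalent exactly when, for some $C$,
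$$|V-W|\le C\min\{V,\,W,\,V^2,\,W^2\}.$$

In general, however, (C1) is not enough.

**Proposition 6.2.** *There are $V$, $W$ and a non-dilatory $G$ such that (C1) holds in both directions, but $\Lambda(V,G)$ and $\Lambda(W,G)$ are not equivalent.*

*Proof:* Put $\varepsilon_n=1/n!$ and $y_n=4^nn!$. Let $G(1)=1$, and let $d\log G/d\log y$ equal $\varepsilon_n$ on $[y_n,ny_n]$ for $n\ge1$, and $1$ elsewhere. Then $G$ is not dilatory. For $n\ge1$ put $x_n=1/G(y_n)$, so that $x_{n+1}\le x_n/4$, and put $x_0=\infty$.

Let $W(x)=x$ and $V=W+E$. Here $E$ is continuous, $E(0)=0$, and $E$ rises linearly by $\varepsilon_{n-1}x_n$ on each $[x_n,(1+\varepsilon_n)x_n]$, $n\ge1$, and is locally constant elsewhere.

Take $c=3$ and $x_n<x\le x_{n-1}$. Then $M(x)\le2\varepsilon_{n-1}x$. If $xG(y)\le1$, then $y<y_n$, so $\Gamma(y)/\Psi(y)\ge3^{\varepsilon_{n-1}}-1\ge\varepsilon_{n-1}$. This proves (C1), and the other direction follows because $V\ge W$.

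Now fix $C>1$. For large $n$, put $\delta=\varepsilon_n+2(C^{\varepsilon_n}-1)$ and
$$f=r_{(1-\delta)x_n,\,Cy_n}\vee r_{(1+\varepsilon_n)x_n,\,y_n/2}.$$
Then $\rho_W(f)=(1-\delta)C^{\varepsilon_n}+(\delta+\varepsilon_n)/2\le1$. But $\rho_V(f/C)\ge1-\delta+\varepsilon_{n-1}/(2C)$, which exceeds $1$ for large $n$ because $\delta=O(\varepsilon_n)$. ∎

## 7. One-Sided Inequalities between Non-Dilatory Spaces

When neither $G_1$ nor $G_2$ is dilatory, we have characterized inclusion and equivalence, but not the one-sided norm inequality. Any criterion for it would have to solve a general knapsack problem, in the following sense.

**Proposition 7.1.** *Let $\phi$ be a $\varphi$-function, and put $\kappa=\sup\{\sum\phi(\theta_j):\theta_j\ge0,\ \sum\theta_j\le1\}$. Let $W(x)=x$. There are $V$ and $G$ such that the functional of $\Lambda(V,G)$ is bounded by a multiple of that of $\Lambda(W,G)$ if $\kappa<1$, and is not if $\kappa>1$.*

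*Proof:* Choose $v_n>0$, $n\ge1$, with $v_{n+1}/v_n>\max\{2^n,\phi(1)/\phi(2^{-n})\}$. Put $V(x)=\phi(v_nx)/v_n$ on $[2^{-n}/v_n,1/v_n]$. Extend $V$ linearly across the gaps, and by $\phi(1)x$ for $x\ge1/v_1$. Let
$$G(y)=1-e^{-y}+\sum_nv_n\min\{1,(y/n!-1)_+\}.$$

Suppose $\kappa<1$. Then $\phi(\theta)\le2\theta$ on $[0,1]$. Hence $V(x)\le2x$, and $v_nV(\theta/v_n)\le\phi(\theta)+2^{1-n}$ for $0\le\theta\le1$. If $\rho_W(f)\le1$, then
$$d_f\le1/G,\qquad \sum_nv_nd_f(2\cdot n!)\le1,\qquad \int_0^Td_f\,dy\le e^T\quad(T>0).$$
So for $c\ge2$ and all $N$ and $T$,
$$\rho_V(f/c)=\int V(d_f(cy))\,dG(y)\le\frac{2e^T}c+\frac2{G(T)}+\sum_{n\le N}\frac{2v_n}{G(c)}+\kappa+2^{1-N}.$$
This is less than $1$ if $N$ and $T$, and then $c$, are large.

Suppose $\kappa>1$. Choose finitely many $\theta_j>0$ with $\sum\theta_j<1<\sum\phi(\theta_j)$, and fix $c>1$. For $r=r_{\theta_j/v_n,\,2c\,n!}$ we have $\rho_W(r)\to\theta_j$ and $\rho_V(r/c)\to\phi(\theta_j)$ as $n\to\infty$. Let $f$ be the maximum of one such function for each $j$, with widely separated indices. As in (1), $\rho_W(f)<1<\rho_V(f/c)$. ∎

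## References

**[BRST]** L. Bernal-González, D. L. Rodríguez-Vidanes, J. B. Seoane-Sepúlveda and H.-J. Tag, New results in analysis of Orlicz–Lorentz spaces, arXiv:2312.13903.

**[G]** M. L. Gol'dman, Estimates for restrictions of monotone operators on the cone of decreasing functions in Orlicz space, *Math. Notes* **100** (2016), 24–37.

**[H–L]** H. P. Heinig and Q. Lai, Weighted modular inequalities for Hardy-type operators on monotone functions, *J. Inequal. Pure Appl. Math.* **1** (2000), Article 10.

**[I]** J. Ishii, On equivalence of modular function spaces, *Proc. Japan Acad.* **35** (1959), 551–556.

**[Ka]** A. Kamińska, Some remarks on Orlicz–Lorentz spaces, *Math. Nachr.* **147** (1990), 29–38.

**[Lo]** G. G. Lorentz, Relations between function spaces, *Proc. Amer. Math. Soc.* **12** (1961), 127–132.

**[Mo]** S. J. Montgomery-Smith, Comparison of Orlicz–Lorentz spaces, *Studia Math.* **103** (1992), 161–189; arXiv:math/9201221.

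**[MPT1]** V. Musil, L. Pick and J. Takáč, Optimality problems in Orlicz spaces, arXiv:2209.14208.

**[MPT2]** V. Musil, L. Pick and J. Takáč, Almost compact embeddings between Orlicz and Lorentz spaces, arXiv:2410.02495.

**[R]** Y. Raynaud, On Lorentz–Sharpley spaces, *Proceedings of the Workshop "Interpolation Spaces and Related Topics"*, Haifa, 1990.

**[Sa]** E. Sawyer, Boundedness of classical operators on classical Lorentz spaces, *Studia Math.* **96** (1990), 145–158.

**[St]** V. D. Stepanov, The weighted Hardy's inequality for nonincreasing functions, *Trans. Amer. Math. Soc.* **338** (1993), 173–186.
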